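\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\renewcommand{\H}{\mathbb H}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\G}{\Gamma}
\newcommand{\cN}{\mathcal N}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\ee}{\varepsilon}
\newcommand{\bv}{\mathbf v}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\osc}{\operatorname{osc}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

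\title{Zeros of Taylor coefficients and vanishing Poincar\'e series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the $m$-th Taylor coefficient of a cusp form, as a function of the point of expansion, has at least $c\Vol(U)m^2$ zeros in every bounded open subset $U$ of the upper half-plane once $m$ is large. The form and the cofinite Fuchsian group are arbitrary, and $c>0$ is an absolute constant. This is the order of magnitude predicted by the random wave model. It follows that the analogue of Lehmer's conjecture fails on a dense set of points, countable in the case of the modular group, and that the elliptic Poincar\'e series of weight $12$ and index $m$ vanishes identically for $\gg m^2$ inequivalent base points.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Let $\G$ be a discrete subgroup of $G=\SL(2,\R)$ such that $X=\G\backslash\H$ has finite volume. Throughout, $k\ge2$ is even and $f\in S_k(\G)$ is a holomorphic cusp form, not identically zero. Distances and volumes in $\H$ are hyperbolic, and bounded means bounded for the hyperbolic distance $d$.

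Lehmer \cite{Le} conjectured that no coefficient $\tau(m)$ in the expansion of $\Delta\in S_{12}(\SL(2,\Z))$ at the cusp is zero. A form also has an expansion, studied by Petersson \cite{Pe}, at each point $z=x+iy$ of $\H$. The matrix
$$
\sigma_z=\frac1{2iy}\begin{pmatrix}-\bar z&z\\-1&1\end{pmatrix}
$$
maps the unit disc onto $\H$. With the usual action $(f|_k\gamma)(w)=\det(\gamma)^{k/2}j(\gamma,w)^{-k}f(\gamma w)$, the Taylor coefficients of $f$ at $z$ are defined by
$$
(f|_k\sigma_z)(w)=\sum_{m=0}^\infty c_z(f,m)w^m\qquad(|w|<1).
$$
Up to an elementary factor, $c_z(f,m)$ is the $m$-th Maass--Shimura derivative $\partial^mf(z)$. At an elliptic point of order $N$ the coefficients with $m\not\equiv-k/2\bmod N$ vanish by symmetry and are called \emph{trivial}. Put
$$
\cN_m(f):=\{z\in\H: c_z(f,m)=0\},
$$
and let $A_f\subset\H$ be the set of points where some non-trivial coefficient vanishes. Thus $A_f$ is the set on which the analogue of Lehmer's conjecture fails.

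O'Sullivan and Risager \cite{OR} proved that $A_f$ has measure zero, that $A_\Delta$ misses nine CM points of small discriminant, and that it contains a point near $1.344i$. Numerically they found $9$, $13$ and $18$ inequivalent points in $\cN_m(\Delta)$ for $m=6,7,8$. They asked for the structure of $A_f$, and for the pairs $(z,m)$ at which Petersson's elliptic Poincar\'e series vanishes identically. Congruences for the coefficients at CM points were subsequently studied by Larson and Smith \cite{LS} and by Guerzhoy, Mertens and Rolen \cite{GMR}, among others. We know of no earlier proof that $A_\Delta$ is infinite modulo $\SL(2,\Z)$.

The difficulty is that $\partial^mf$ is complex-valued but not holomorphic. The valence formula counts its zeros only with signs, and the total is of order $m$. On discs of radius about $1/m$ it resembles a complex solution of the Helmholtz equation, and such a solution need not vanish at all, as a plane wave shows. For a Gaussian random wave, on the other hand, Berry and Dennis \cite{BD} computed the density of zeros. Their formula suggests that a region $U$ contains about $\Vol(U)m^2/(4\pi)$ points of $\cN_m(f)$.

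\subsection{The main results}
We prove a lower bound of the predicted order, in every region and for every form.

\begin{theorem}\label{count}
There is an absolute constant $c>0$ with the following property. For all $\G$ and $f$ as above, every bounded open set $U\subset\H$ and all sufficiently large $m$, the set $\cN_m(f)\cap U$ contains at least
$$
c\Vol(U)\,m^2
$$
points at mutual distances $\ge1/m$. In particular, $A_f$ is dense in $\H$.
\end{theorem}

This is deduced from a more precise statement: nearly every point lies within a bounded number of wavelengths of a zero.

\begin{theorem}\label{holes}
For every $\ee>0$ there is an $R>0$, depending only on $\ee$, such that for all $\G$, $f$ and every bounded measurable $U\subset\H$,
$$
\limsup_{m\to\infty}\ \Vol\bigl\{z\in U:\ d(z,\cN_m(f))>R/m\bigr\}\le\ee\Vol(U).
$$
\end{theorem}

\begin{remark}
The scale $1/m$ cannot be improved in the following sense: $U$ contains only $O(m^2)$ points at mutual distances $\ge1/m$. We do not obtain the constant $1/(4\pi)$, nor an upper bound of order $m^2$ for the number of all zeros. Our results are silent on whether a given point, such as a CM point, belongs to $A_f$.
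\end{remark}

For the modular group we can also replace ``measure zero'' by ``countable''.

\begin{theorem}\label{finite}
If $\G=\SL(2,\Z)$, then each $\cN_m(f)$ is finite modulo $\G$. Hence $A_f$ is a countable dense subset of $\H$.
\end{theorem}

The proof of Theorem \ref{holes} requires fourth moments, and yields the following along the way. Let $\rho_m(z)$ be the multiple of $|c_z(f,m)|^2$ which has mean value $1$ on $X$.

\begin{theorem}\label{moments}
For every bounded measurable $U\subset\H$ we have $\int_U\rho_m\to\Vol(U)$ and $\int_U\rho_m^2\to2\Vol(U)$ as $m\to\infty$.
\end{theorem}

These are the moments of a complex Gaussian. The first limit is a form of quantum unique ergodicity at the critical energy of the magnetic Laplacian; see \cite{Lef} for earlier results of this kind. For the fourth moment of Hecke--Maass forms of large eigenvalue see Zhu \cite{Zhu}. For the related problems of nodal domains and critical points of real eigenfunctions see \cite{GRS,GY}.

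We do not know that the coefficients are asymptotically Gaussian, and the main point of the paper is that four moments are enough to force zeros. A wave without zeros has a single-valued phase. Stokes' theorem then bounds the energy of its current in a disc by the fluctuation of the flux through the boundary. Four moments show that this fluctuation is too small, unless the wave is a multiple of a real one, and they exclude that case as well. This argument is in \S\ref{waves}. The moments are computed in \S\ref{products}, Theorems \ref{count}, \ref{holes} and \ref{moments} are proved in \S\ref{scale}, and Theorem \ref{finite} in \S\ref{modular}.

Several tools come from earlier work. In \S\ref{products} we rederive the crossing equation of Kravchuk, Maz\'a\v c and Pal \cite{KMP} and use it in the manner of Bernstein and Reznikov \cite{BR}. Adve et al.\ \cite{A+} used the same equation to bound short sums on its Laplace side, and anticipated a version for the holomorphic side, which is the one we need; see also \cite{BJN} for congruence groups. Local limits of eigenfunctions are taken as in \cite{Bo,ABL,In}. Lemma \ref{cond} rests on the property of the circle exploited by Zygmund \cite{Zy}, and Lemma \ref{jensen} on the familiar use of Jensen's inequality in nodal problems \cite{DF}.

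\section{Applications}

\subsection{Vanishing of Poincar\'e series}
For $k\ge4$, $z\in\H$ and $m\ge0$, let $\mu_m(w)=w^m$ and
$$
P_{z,m}:=\sum_{\gamma\in\G}\mu_m|_k\sigma_z^{-1}\gamma\ \in S_k(\G).
$$
Petersson \cite{Pe} showed that $\langle f,P_{z,m}\rangle$ equals $c_z(f,m)$ times a non-zero constant; see \cite[\S2]{OR}. According to Lehmer's conjecture, no parabolic Poincar\'e series of weight $12$ for the modular group vanishes. The elliptic series behave quite differently.

\begin{theorem}
Let $\G=\SL(2,\Z)$ and $k\in\{12,16,18,20,22,26\}$. For each $m$ there are only finitely many inequivalent $z$ with $P_{z,m}\equiv0$. Every bounded open $U\subset\H$ contains at least $c\Vol(U)m^2$ points $z$ with $P_{z,m}\equiv0$ once $m$ is large.
\end{theorem}
\begin{proof}
In these weights $S_k(\G)$ is spanned by one form $f$, so $P_{z,m}\equiv0$ exactly when $z\in\cN_m(f)$. Apply Theorems \ref{finite} and \ref{count}.
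\end{proof}

\subsection{The size of the coefficients}
The abundance of zeros is not due to the coefficients being small. We see in \S\ref{group} that $|c_z(f,m)|^2\asymp m^{k-1}\rho_m(z)$. Theorem \ref{moments} and the Paley--Zygmund inequality give, for $0<\delta<1$,
$$
\liminf_{m\to\infty}\Vol\{z\in U:\rho_m(z)\ge\delta\}\ge\tfrac12(1-\delta)^2\Vol(U).
$$
So on nearly half of any region, $c_z(f,m)$ is at least as large, up to a constant, as the value $m^{(k-1)/2}$ suggested by Deligne's bound at the cusp.

\section{Taylor coefficients as functions on the group}\label{group}

Let $\P$ be the invariant probability measure on $\G\backslash G$ and $\E$ the corresponding integral. With $(k)_n=k(k+1)\cdots(k+n-1)$, define functions $\varphi_n$ on $\G\backslash G$ by
$$
(f|_kg\sigma_i)(w)=\sum_{n=0}^\infty\Bigl(\frac{(k)_n}{n!}\Bigr)^{1/2}\varphi_n(g)w^n.
$$
Put $\varphi_n=0$ for $n<0$, and scale $f$ so that $\E|\varphi_0|^2=1$. Under right translation by $\operatorname{SO}(2)$ the function $\varphi_n$ has weight $k+2n$, and
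$$
|c_{gi}(f,n)|=\bigl((k)_n/n!\bigr)^{1/2}|\varphi_n(g)|.
$$
Since $y^{k/2}f$ is bounded, the series above is $O((1-|w|)^{-k/2})$, and Cauchy's estimate gives
\begin{equation}\label{cauchy}
\varphi_n(g)\ll\sqrt{n+1}\qquad(n\ge0).
\end{equation}
Implied constants may depend on $\G$ and $f$, except in \S\ref{waves} where they are absolute.

For $\zeta\in\C$ let $A_\zeta$ be the element of the Lie algebra of $G$ with $\sigma_i^{-1}A_\zeta\sigma_i=\left(\begin{smallmatrix}0&\zeta\\\bar\zeta&0\end{smallmatrix}\right)$. The map $\zeta\mapsto g\exp(A_{\zeta/2})i$ is the Riemannian exponential map of $\H$ at $gi$. As a left-invariant vector field, write $A_\zeta=\zeta D_+-\bar\zeta D_-$. On a function $h$ in the disc, the infinitesimal weight $k$ action of the above matrix is $\zeta h'-\bar\zeta(w^2h'+kwh)$. Comparing coefficients,
\begin{equation}\label{ladder}
D_+\varphi_n=\alpha_n\varphi_{n+1},\qquad D_-\varphi_n=\alpha_{n-1}\varphi_{n-1},\qquad\alpha_n:=\sqrt{(n+1)(n+k)}.
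\end{equation}
As $A_\zeta$ is real, $D_\pm\bar h=-\overline{D_\mp h}$. Polynomials in the $\varphi_n$ and their conjugates are bounded, and on them $D_+$ and $D_-$ are adjoint in $L^2(\G\backslash G)$. It follows from \eqref{ladder} that the $\varphi_n$ with $n\ge0$ are orthonormal. In particular $\rho_n=|\varphi_n|^2$.

On functions of weight $0$, the non-negative Laplacian of $X$ is $\cL=D_+D_-$. From \eqref{ladder} we get $D_-\rho_n=\alpha_{n-1}\varphi_{n-1}\bar\varphi_n-\alpha_n\varphi_n\bar\varphi_{n+1}$, and then
\begin{equation}\label{rec}
\cL\rho_n=\alpha_{n-1}^2(\rho_n-\rho_{n-1})-\alpha_n^2(\rho_{n+1}-\rho_n).
\end{equation}

\section{Products of two coefficients}\label{products}

The goal of this section is:

\begin{prop}\label{four}
For every finitely supported symmetric array $(u_{jl})_{j,l\in\Z}$,
$$
\lim_{m\to\infty}\E\Bigl|\sum_{j,l}u_{jl}\varphi_{m+j}\varphi_{m+l}\Bigr|^2=2\sum_{j,l}|u_{jl}|^2.
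$$
\end{prop}

\subsection{Rankin--Cohen components}
Let $e_0,e_1,\dots$ be abstract orthonormal vectors on which $D_\pm$ act as in \eqref{ladder}. Let $V_N$ be the span of the $e_a\otimes e_b$ with $a+b=N$, and let $D_\pm$ act on tensors by the Leibniz rule. On $V_N$ we have $D_-D_+-D_+D_-=2N+2k$. The kernel of $D_-$ in $V_j$ is spanned by
\begin{equation}\label{lowest}
\sum_{a+b=j}(-1)^a\bigl(a!\,(k)_a\,b!\,(k)_b\bigr)^{-1/2}e_a\otimes e_b.
\end{equation}
For $0\le j\le N$ apply $D_+^{N-j}$ to this vector and normalize to obtain $v_{j,N}$. By the commutation relation, $v_{j,N}$ is an eigenvector of $D_+D_-$ with eigenvalue
$$
\omega_{j,N}=(N-j)(N+j+2k-1).
$$
So these vectors form an orthonormal basis of $V_N$, and
$$
D_+v_{j,N-1}=\sqrt{\omega_{j,N}}\,v_{j,N},\qquad D_-v_{j,N}=\sqrt{\omega_{j,N}}\,v_{j,N-1}.
$$
They are symmetric for even $j$ and antisymmetric for odd $j$.

The multiplication map $M:e_a\otimes e_b\mapsto\varphi_a\varphi_b$ commutes with $D_\pm$. By adjointness, the functions $Mv_{j,N}$ are mutually orthogonal and
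$$
b_j:=\E|Mv_{j,N}|^2
$$
is independent of $N$. This is the squared norm of a normalized Rankin--Cohen bracket $[f,f]_j$, and it vanishes for odd $j$. Computing the trace of $M^*M$ on $V_N$ in our two bases gives
\begin{equation}\label{trace}
\sum_{j\le N}b_j=\sum_{a+b=N}\E(\rho_a\rho_b).
\end{equation}

\subsection{The crossing equation}
Let $\mu$ be the spectral measure of $\rho_0$ for the self-adjoint operator $\cL$. It is a finite measure on $[0,\infty)$ with $\mu(\{0\})=1$. The $\rho_n$ and $\cL\rho_n$ are smooth and bounded, so each $\rho_n$ is in the domain of $\cL$. By \eqref{rec} we have $\rho_n=p_n(\cL)\rho_0$ for real polynomials $p_n(\lambda)$ satisfying the same recursion.

Summing that recursion shows that $K(x)=(1-x)\sum p_n(\lambda)x^n$ satisfies $xK''+kK'=-\lambda(1-x)^{-2}K$, with $K(0)=1$. In the variable $y=x/(1-x)$ this is the hypergeometric equation, so $K(x)=F_\lambda(y)$ where
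$$
F_\lambda(y):={}_2F_1(\tfrac12+it,\tfrac12-it;k;-y),\qquad\lambda=\tfrac14+t^2.
$$
For $|x|<1$ the series $\sum p_nx^n$ converges in $L^2(\mu)$ by \eqref{cauchy}. Therefore \eqref{trace} gives
\begin{equation}\label{cross}
B(x):=\sum_{j\ge0}b_jx^j=\frac1{1-x}\int F_\lambda\Bigl(\frac x{1-x}\Bigr)^2d\mu(\lambda).
\end{equation}
It is convenient to put
$$
W_\lambda(u):=\tanh(u/2)^{k-1}(\sinh u)^{1/2}F_\lambda(\sinh^2(u/2)).
$$
For $x=r^2$ with $r=\tanh(u/2)$, where $\Re u>0$ and $|\Im u|<\pi/2$, equation \eqref{cross} becomes
\begin{equation}\label{cross2}
B(x)=\tfrac12r^{1-2k}\int W_\lambda(u)^2\,d\mu(\lambda).
\end{equation}

\begin{lemma}\label{special}
Let $\lambda\ge0$.
\begin{enumerate}
\item For $y\ge0$ we have $|F_\lambda(y)|\le1$. If $\lambda>0$ then $F_\lambda(y)\to0$ as $y\to\infty$.
\item For $t\ge1$ and $1\le\sigma\le\pi/2$ we have $F_\lambda(-\sin^2(\sigma/2))\gg t^{1/2-k}e^{t\sigma}$.
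\item Let $\Re u\ge1$ and $0\le\Im u<\pi/2$. If $\lambda\le5/4$ then $W_\lambda(u)^2\ll|e^u|$. If $t\ge1$ then, with $C(t)\ll t^{1-2k}$ independent of $u$,
$$
W_\lambda(u)^2=C(t)e^{-2itu}+O\bigl(t^{1-2k}(1+t^{-1}e^{2t\Im u})\bigr).
$$
\end{enumerate}
\end{lemma}
\begin{proof}
The function $W_\lambda(u)(\sinh u)^{-1/2}$ is $\G(k)P^{1-k}_{-1/2+it}(\cosh u)$. The Mehler--Dirichlet formulas \cite[\S3.7]{Er} state that, for a constant $C_k>0$ and for $u>0$, $0<\sigma<\pi$,
\begin{align*}
F_\lambda(\sinh^2(u/2))&=C_k\sinh(u/2)^{2-2k}\int_0^u(\cosh u-\cosh v)^{k-3/2}\cos(tv)\,dv,\\
F_\lambda(-\sin^2(\sigma/2))&=C_k\sin(\sigma/2)^{2-2k}\int_0^\sigma(\cos v-\cos\sigma)^{k-3/2}\cosh(tv)\,dv.
\end{align*}
Since $F_0=1$, the first formula is an average of $\cos(tv)/\cosh(v/2)$ against a probability measure which escapes to infinity with $u$. This proves (i). For (ii), restrict the second integral to $\sigma-1/t\le v\le\sigma$.

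Legendre's equation takes the form
$$
W_\lambda''+(t^2-q(u))W_\lambda=0,\qquad q(u)=\frac{(k-1)^2-1/4}{\sinh^2u}.
$$
Let $\lambda\le5/4$. For real $u\ge1$, part (i) and the equation show that $W_\lambda$, $W_\lambda''$ and hence $W_\lambda'$ are $O(e^{u/2})$. Gronwall's inequality on vertical segments gives the first claim of (iii).

For $t\ge1$ there are solutions $e^{\pm itu}h_\pm(u)$ in $\Re u\ge1$, obtained by iterating
$$
h_\pm(u)=1+\int_0^\infty\frac{e^{\pm2itv}-1}{\pm2it}\,q(u+v)h_\pm(u+v)\,dv.
$$
They satisfy $h_\pm=1+O(1/t)$. The connection formula for ${}_2F_1$ at infinity gives
$$
W_\lambda(u)=c(t)e^{itu}h_+(u)+\overline{c(t)}e^{-itu}h_-(u),\qquad c(t)=\frac{\sqrt2\,4^{-it}\,\G(k)\G(2it)}{\G(\frac12+it)\G(k-\frac12+it)}.
$$
By Stirling's formula $c(t)\ll t^{1/2-k}$, and squaring completes the proof.
\end{proof}

By (i) and dominated convergence, $B(x)\sim(1-x)^{-1}$ as $x\to1^-$. Since $b_j\ge0$, the Hardy--Littlewood Tauberian theorem gives
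\begin{equation}\label{taub}
\sum_{j\le N}b_j\sim N.
\end{equation}

Next define $d\mu^*=t^{1-2k}e^{\pi t}d\mu$ on $t\ge1$. For $T\ge1$ take $\sigma=\pi/2-1/(2T)$ and $x=\tan^2(\sigma/2)$. As $B$ is even, $B(-x)=B(x)\ll T$. Applying \eqref{cross} at $-x$ and using (ii), we find $\int e^{-t/T}d\mu^*\ll T$. (This is the mean value bound of Good \cite{Go}; compare \cite[Proposition 1.2]{A+}.) A dyadic decomposition now shows
\begin{equation}\label{good}
\int t^{-1/2}e^{-t/T}\,d\mu^*\ll T^{1/2}\qquad(T\ge1).
\end{equation}

\subsection{Short sums}

\begin{prop}\label{short}
For $1\le H\le N$ we have
$$
\sum_{|j-N|\le H}b_j\ll H\log(2N/H)+(N/H)^{1/2}.
$$
\end{prop}
\begin{proof}
We may assume that $H$ exceeds a large constant. Put $x=e^{-1/N+i\theta}$. By the positivity of the Fej\'er kernel, the sum is
$$
\ll H\int_{-1/H}^{1/H}(1-H|\theta|)B(x)e^{-iN\theta}\,d\theta.
$$
The range $|\theta|\le2/N$ contributes $O(H)$, because $|B(x)|\le B(|x|)\ll N$. By conjugation it remains to treat $2/N\le\theta\le1/H$, where we insert \eqref{cross2} with
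$$
r=e^{-\xi},\qquad e^u=\coth(\xi/2),\qquad\xi=\tfrac12(1/N-i\theta).
$$
Here $\Re u\ge1$ and $|e^u|\ll1/\theta$. Moreover
$$
\frac\pi2-\Im u=\arctan\frac{\sinh(1/(2N))}{\sin(\theta/2)}\ge\frac\pi{4N\theta},\qquad
\frac{d^2\Re u}{d\theta^2}=\frac{\theta^2-N^{-2}}{(\theta^2+N^{-2})^2}+O(1)\asymp\theta^{-2},
$$
and $\Im u$ increases with $\theta$. The spectrum $\lambda\le5/4$, and the term $O(t^{1-2k})$ in Lemma \ref{special}(iii), contribute $O(H\log(2N/H))$.

For the other terms, split the range of $\theta$ into intervals contained in $[\Theta,2\Theta]$, with $\Theta$ running through the numbers $2^n/N$, $n\ge1$, up to $1/H$. On such an interval $e^{2t\Im u}$ is monotone and at most $e^{\pi t-t/(2N\Theta)}$. The phase $2t\Re u+N\theta$ has second derivative $\asymp t/\Theta^2$. Van der Corput's second derivative test gives
$$
\int(1-H\theta)r^{1-2k}e^{-2itu-iN\theta}\,d\theta\ll\Theta\,t^{-1/2}e^{\pi t-t/(2N\Theta)}.
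$$
The remaining error term in Lemma \ref{special}(iii) satisfies the corresponding bound trivially. By \eqref{good}, the interval contributes $O(H\Theta(N\Theta)^{1/2})$. The sum over $\Theta$ is $O((N/H)^{1/2})$.
\end{proof}

\subsection{Fourth moments}
For $0\le l\le m$ put $h_m(l)=|\langle e_m\otimes e_m,v_{2l,2m}\rangle|^2$. Pairing the identity $D_+(e_m\otimes e_m)=D_-(e_{m+1}\otimes e_{m+1})$ with $v_{2l,2m+1}$ gives
$$
h_{m+1}(l)=\frac{\omega_{2l,2m+1}}{\omega_{2l,2m+2}}\,h_m(l).
$$
The initial value $h_l(l)$ is found from \eqref{lowest} and Vandermonde's identity. The result is
$$
h_m(l)=\binom{2l+k-1}{l}^2\binom{4l+2k-2}{2l}^{-1}\frac{(1/2)_{m-l}}{(m-l)!}\,\frac{(2l+k)_{m-l}}{(2l+k+1/2)_{m-l}}.
$$
By Stirling's formula, for $m\ge1$,
\begin{equation}\label{arcsine}
h_m(l)\ll\frac1{\sqrt{m(m-l+1)}},\qquad\text{and}\qquad h_m(l)\sim\frac2{\pi\sqrt{m^2-l^2}}\quad\text{as }l,\ m-l\to\infty.
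\end{equation}

\begin{lemma}\label{weak}
The measures $\sum_lb_{2l}h_m(l)\delta_{l/m}$ and $2\sum_lh_m(l)\delta_{l/m}$ on $[0,1]$ both converge weakly to $\frac4\pi(1-s^2)^{-1/2}ds$.
\end{lemma}
\begin{proof}
For the second measure this follows from \eqref{arcsine}. For the first, \eqref{taub} says that $m^{-1}\sum b_{2l}\delta_{l/m}$ tends to $2\,ds$. With \eqref{arcsine} this gives convergence on compact subsets of $(0,1)$, and mass $O(\delta)+o(1)$ on $[0,\delta]$.

Near $s=1$ we use Proposition \ref{short} with $N=2m$. The terms with $m-l\le m^{1/3}$ have mass $O(m^{-1/6}\log m)$. For $m^{1/3}\le H\le\delta m$, those with $H\le m-l\le2H$ have mass $O((H/m)^{1/2}\log(m/H))$. So $[1-\delta,1]$ has mass $O(\delta^{1/2}\log(1/\delta))+o(1)$ for small $\delta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{four}]
Terms with different $j+l$ have different weights and are orthogonal. We may therefore suppose, after shifting $m$, that $u=\sum u_{jl}e_{m+j}\otimes e_{m+l}$ lies in $V_N$ with $N=2m+\epsilon$ and $\epsilon\in\{0,1\}$.

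The operator $m^{-2}D_+D_-$ preserves symmetric tensors and is tridiagonal in the basis $e_a\otimes e_{N-a}$. For bounded $a-m$, its diagonal entries tend to $2$ and the adjacent entries to $1$. Solving a triangular system, we get
$$
u=p(m^{-2}D_+D_-)(m^{-1}D_+)^\epsilon(e_m\otimes e_m),
$$
where the polynomial $p$ depends on $m$ but has bounded degree and bounded coefficients. Hence
$$
\E|Mu|^2-2\|u\|^2=\sum_{l=0}^m(b_{2l}-2)h_m(l)\,\bigl|p(m^{-2}\omega_{2l,N})\bigr|^2(m^{-2}\omega_{2l,N})^\epsilon.
$$
Since $m^{-2}\omega_{2l,N}=4(1-l^2/m^2)+O(1/m)$, this tends to $0$ by Lemma \ref{weak}.
\end{proof}

\section{Zeros of stationary waves}\label{waves}

This section does not involve $\G$ or $f$.

\subsection{Admissible measures}
Let $\Omega$ be the Banach space of complex sequences $a=(a_j)_{j\in\Z}$ with $\|a\|=\sum2^{-|j|}|a_j|<\infty$. Let $S$ be the shift $(Sa)_j=a_{j+1}$. For $x=(x_1,x_2)\in\C^2$ write $x^\pm=x_1\pm ix_2$ and define
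$$
T_x:=\exp\bigl(\tfrac12(x^+S-x^-S^{-1})\bigr),\qquad\psi_a(x):=(T_xa)_0.
$$
The function $\psi_a$ is entire, satisfies $(\partial_1^2+\partial_2^2+1)\psi_a=0$, and
\begin{equation}\label{growth}
\psi_{T_ya}(x)=\psi_a(x+y),\qquad|\psi_a(x)|\le e^{3|x|}\|a\|.
\end{equation}
The generating function of the Bessel functions shows that on $\R^2$
\begin{equation}\label{bessel}
\psi_a(r\cos\theta,r\sin\theta)=\sum_{j\in\Z}a_jJ_j(r)e^{ij\theta}.
\end{equation}

Call a Borel probability measure $Q$ on $\Omega$ \emph{admissible} if it is invariant under every $T_y$ with $y\in\R^2$ and, for all finitely supported arrays $u$,
\begin{equation}\label{adm}
\E_Q(a_j\bar a_l)=\delta_{jl},\qquad\E_Q\Bigl|\sum u_{jl}a_ja_l\Bigr|^2\le2\sum|u_{jl}|^2.
\end{equation}
Any family of measures with $\E|a_j|\le C$ for all $j$ is tight, because the sets where $\sum(2/3)^{|j|}|a_j|\le C'$ are compact. The inequality in \eqref{adm} passes to weak limits by Fatou's lemma. It gives $\E_Q|a_j|^4\le2$, so the equality passes to weak limits too. Hence \emph{the set of admissible measures is weakly compact}.

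\begin{lemma}\label{cond}
Let $Q$ be admissible and let $\chi\ge0$ be a bounded function, invariant under the $T_y$, with $\E_Q\chi=1$. Then $\chi Q$ is admissible, and
\begin{equation}\label{wick}
\E_Q(\chi\,a_ja_l\bar a_{j'}\bar a_{l'})=\delta_{jj'}\delta_{ll'}+\delta_{jl'}\delta_{lj'}.
\end{equation}
\end{lemma}
\begin{proof}
Give $\T=\R/2\pi\Z$ total length $1$. By \eqref{adm}, the formulas
$$
Z_1(p)=\sum\hat p(j)a_j,\qquad Z_2(u)=\sum\hat u(j,l)a_ja_l
$$
define an isometry $Z_1:L^2(\T)\to L^2(Q)$ and an operator $Z_2:L^2_{\rm sym}(\T^2)\to L^2(Q)$ of norm at most $\sqrt2$. Also $\E_Q|Z_1(p)|^4\le2\|p\|_2^4$, and $Z_2$ maps $\frac12(p\otimes q+q\otimes p)$ to $Z_1(p)Z_1(q)$.

Composition with $T_y$ corresponds to multiplying $p$ by $e_y(\theta)=e^{i(y_1\sin\theta+y_2\cos\theta)}$ and $u$ by $e_y\otimes e_y$. So $Z_1^*\chi Z_1$ and $Z_2^*\chi Z_2$ commute with these multiplications. The $e_y$ separate the points of $\T$. The $e_y\otimes e_y$ separate the unordered pairs $\{\theta,\theta'\}$ with $\theta'\ne\theta+\pi$, as such a pair is determined by $e^{i\theta}+e^{i\theta'}$. They therefore generate the maximal abelian algebras of all multiplications. Consequently $Z_1^*\chi Z_1$ is a multiplication operator, and $Z_2^*\chi Z_2$ is multiplication by a symmetric function $\beta_\chi$. When $\chi=1$ we have $\beta_1\le2$.

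For an arc $I$, let $\nu(I)$ be the conditional expectation of $|Z_1(1_I)|^2$ on the invariant $\sigma$-algebra. As $Z_1^*\chi Z_1$ is a multiplication for every $\chi$, the function $\nu$ is additive on disjoint arcs. Also $\E_Q\nu(I)=|I|$ and $\E_Q\nu(I)^2\le2|I|^2$. For disjoint arcs $I,I'$ and every $y$,
$$
\E_Q\bigl(\chi\,|Z_1(1_I)|^2|Z_1(e_y1_{I'})|^2\bigr)=\frac12\int_{I\times I'}\beta_\chi.
$$
Averaging over $y$ in large discs, the mean ergodic theorem gives
\begin{equation}\label{beta}
\E_Q\bigl(\chi\,\nu(I)\nu(I')\bigr)=\frac12\int_{I\times I'}\beta_\chi.
\end{equation}
In particular $\E_Q(\nu(I)\nu(I'))\le|I||I'|$. Cutting $I$ into $n$ equal arcs, we find $\E_Q\nu(I)^2\le(1+1/n)|I|^2$ for every $n$. Thus $\nu(I)=|I|$ almost surely. It follows that $Z_1^*\chi Z_1$ is the identity and, by \eqref{beta}, that $\beta_\chi=2$. These are the assertions of the lemma.
\end{proof}

Taking $\chi=1$ in \eqref{wick} shows that, for admissible $Q$ and summable $u$,
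\begin{equation}\label{variance}
\E_Q\Bigl|\sum u_{jl}(a_j\bar a_l-\delta_{jl})\Bigr|^2=\sum|u_{jl}|^2.
\end{equation}

\subsection{A flux inequality}
Let $D_R\subset\R^2$ be the closed disc of radius $R$ about $0$, and let $B_{2R}\subset\C^2$ be the closed ball of radius $2R$. In the space $C(B_{2R})$, consider the functions which are holomorphic in the interior and have no zero in $D_R$. Let $\cH_R$ be the set of $a\in\Omega$ for which $\psi_a$ is a uniform limit on $B_{2R}$ of such functions. The sets $\cH_R$ are closed and decrease as $R$ grows.

Write $\psi=\psi_a$. The \emph{current} $\bv=\Im(\bar\psi\nabla\psi)$ on $\R^2$ has divergence $\Im(\bar\psi(\partial_1^2+\partial_2^2)\psi)=0$. Hence $\bv=(\partial_2\Psi,-\partial_1\Psi)$ for a smooth real function $\Psi$. Put
$$
\mathcal E:=|\bv|^2/|\psi|^2,
$$
with $\mathcal E=0$ where $\psi=0$.

\begin{lemma}\label{jensen}
Let $\phi\in C(B_{2R})$ be holomorphic in the interior, with no zero on $\partial D_R$. The total variation of $\arg\phi$ along $\partial D_R$ is
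$$
\ll1+\log\bigl(\max\nolimits_{B_{2R}}|\phi|\big/\max\nolimits_{\partial D_R}|\phi|\bigr).
$$
\end{lemma}
\begin{proof}
The function $g(\theta)=\phi(R\cos\theta,R\sin\theta)$ is holomorphic for $|\Im\theta|<1$, since $\cosh2<4$. It is bounded there by $L=\max_{B_{2R}}|\phi|$. Let $\theta_0$ maximize $|g|$ on the real axis. The variation in question equals $\int_0^\pi n(\alpha)\,d\alpha$, where $n(\alpha)$ is the number of zeros in a real period of
$$
g_\alpha(\theta)=\bigl(e^{-i\alpha}g(\theta)-e^{i\alpha}\overline{g(\bar\theta)}\bigr)/(2i).
$$
Map the strip conformally to the unit disc, sending $\theta_0$ to $0$. Jensen's inequality gives $n(\alpha)\ll\log(L/|g_\alpha(\theta_0)|)$. Since $|g_\alpha(\theta_0)|=|g(\theta_0)||\sin(\alpha-\arg g(\theta_0))|$, integration over $\alpha$ finishes the proof.
\end{proof}

\begin{prop}\label{flux}
If $a\in\cH_R$ and $\psi$ is not identically zero on $\partial D_R$, then
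$$
\int_{D_R}\mathcal E\ \ll\ \Bigl(\osc_{\partial D_R}\Psi\Bigr)\Bigl(1+\log\frac{\max_{B_{2R}}|\psi|}{\max_{\partial D_R}|\psi|}\Bigr),
$$
where $\osc$ denotes the maximum minus the minimum.
\end{prop}
\begin{proof}
Let $\phi_n\to\psi$ be as in the definition of $\cH_R$. By Cauchy's estimates the convergence holds in $C^1(D_R)$. Each $\phi_n$ has a smooth single-valued argument $\vartheta_n$ on $D_R$.

The set $K$ of critical values of $\Psi$ on $D_R$ is compact, and has measure zero by Sard's theorem. Let $\tau:\R\to\R$ be smooth, with $0\le\tau'\le1$ and with $\tau'$ compactly supported in $\R\setminus K$. For any constant $C$, Stokes' theorem gives
$$
\int_{D_R}\tau'(\Psi)\,\bv\cdot\nabla\vartheta_n=-\int_{D_R}d\bigl(\tau(\Psi)\bigr)\wedge d\vartheta_n=-\oint_{\partial D_R}(\tau(\Psi)-C)\,d\vartheta_n.
$$
The right side is at most $\osc_{\partial D_R}\Psi$ times the variation of $\vartheta_n$, to which Lemma \ref{jensen} applies.

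Zeros of $\psi$ are critical points of $\Psi$. So $\psi$ does not vanish on the support of $\tau'(\Psi)$ in $D_R$, and there $\nabla\vartheta_n\to\bv/|\psi|^2$ uniformly. Letting $n\to\infty$, we obtain the stated bound for $\int_{D_R}\tau'(\Psi)\mathcal E$. Finally let $\tau'$ increase to $1$ on $\R\setminus K$. As $K$ is null, $\nabla\Psi=0$ almost everywhere on $\Psi^{-1}(K)$, so this set contributes nothing to $\int\mathcal E$.
\end{proof}

\subsection{Large holes are rare}

\begin{theorem}\label{rare}
As $R\to\infty$ we have $Q(\cH_R)\to0$, uniformly over all admissible $Q$.
\end{theorem}
\begin{proof}
The functions $Q\mapsto Q(\cH_R)$ are upper semicontinuous on a compact set and decrease with $R$. By Dini's theorem it suffices to treat a fixed $Q$. We use the standard facts
$$
\sum_jJ_j(R)^2=1,\qquad\sum_jJ_j'(R)^2=\tfrac12,\qquad\kappa_R:=\sup_j|J_j(R)|\to0.
$$

\emph{Means over circles.} By \eqref{bessel}, the means of $|\psi|^2$ and $\psi^2$ over $\partial D_R$ are
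$$
\sum_jJ_j(R)^2|a_j|^2\qquad\text{and}\qquad\sum_jJ_j(R)J_{-j}(R)a_ja_{-j}.
$$
By \eqref{variance} and \eqref{adm} they are within $O(\kappa_R)$ of $1$ and $0$, respectively, in $L^2(Q)$. If $\psi$ is a constant multiple of a real function, the two means have the same absolute value for every $R$. That event therefore has probability zero. We also see, using \eqref{growth}, that the logarithm in Proposition \ref{flux} is at most $8R$ with probability tending to $1$.

\emph{The current is large.} By the mean ergodic theorem, the mean of $\min(\mathcal E,1)$ over $D_R$ converges in $L^2(Q)$ to $\mathcal E^*$, the conditional expectation of $\min(\mathcal E(0),1)$ on the invariant $\sigma$-algebra. On the invariant event $\mathcal E^*=0$ we have $\mathcal E(0)=0$ almost surely. By invariance and continuity, $\bv\equiv0$ almost surely on this event. Then $\arg\psi$ is locally constant where $\psi\neq0$, and by analyticity $\psi$ is a multiple of a real function. Hence $\mathcal E^*>0$ almost surely.

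\emph{The flux is small.} On $\partial D_R$ we have $d\Psi/d\theta=R\Im(\bar\psi\,\partial_r\psi)$. The $n$-th Fourier coefficient of $\bar\psi\,\partial_r\psi$ is
$$
q_n=\sum_jJ'_{j+n}(R)J_j(R)\,a_{j+n}\bar a_j.
$$
For $n\ne0$, \eqref{variance} gives $s_n:=\E_Q|q_n|^2=\sum_jJ_{j+n}'(R)^2J_j(R)^2$. So $s_n\le\kappa_R^2$ and $\sum s_n\le1$. Expanding the periodic function $\Psi$ in a Fourier series and applying H\"older's inequality,
$$
\E_Q\osc_{\partial D_R}\Psi\le2R\sum_{n\ne0}\frac{s_n^{1/2}}{|n|}\ll R\Bigl(\sum_{n\neq0}s_n^2\Bigr)^{1/4}\le R\kappa_R^{1/2}.
$$

Thus $R^{-2}$ times the right side of Proposition \ref{flux} tends to $0$ in probability. On the other hand, $R^{-2}$ times its left side is at least a quantity tending in probability to $\pi\mathcal E^*>0$. The probability that the inequality holds tends to $0$, and so does $Q(\cH_R)$.
\end{proof}

\section{Taylor coefficients at the scale $1/m$}\label{scale}

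For $g\in\G\backslash G$ define $a^m(g):=(\varphi_{m+j}(g))_{j\in\Z}$, which lies in $\Omega$ by \eqref{cauchy}. For $x\in\C^2$ put
$$
\psi_{m,j}(g;x):=\sum_{n\ge0}\frac1{n!}\Bigl(\frac{x^+D_+-x^-D_-}{2m}\Bigr)^n\varphi_{m+j}(g).
$$

\begin{lemma}\label{approx}
The series converges to a holomorphic function for $|x|<m/\sqrt2$. For real $x$ in this range it equals $\varphi_{m+j}(g\exp A_{x^+/(2m)})$. For fixed $j$ and $R$,
$$
\lim_{m\to\infty}\E\sup_{x\in B_{2R}}\bigl|\psi_{m,j}(g;x)-(T_xa^m(g))_j\bigr|=0.
$$
\end{lemma}
\begin{proof}
Expand the $n$-th power into $2^n$ words in $D_\pm$. By \eqref{ladder}, each word takes $\varphi_{m+j}$ to a multiple of some $\varphi_{m+j'}$ with $|j'-j|\le n$. The multiple is at most $(m+|j|+k)_n$, and for a fixed word it is $m^n(1+o(1))$. Since $|x^\pm|\le\sqrt2|x|$, the coefficients are majorized by the series
$$
\sum_{n\ge0}\frac{(m+|j|+k)_n}{n!}\Bigl(\frac{\sqrt2|x|}m\Bigr)^n=\Bigl(1-\frac{\sqrt2|x|}m\Bigr)^{-m-|j|-k}.
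$$
With \eqref{cauchy} this proves convergence, and the formula for real $x$ follows from the real analyticity of $\varphi_{m+j}$.

Now use $\E|\varphi_{n'}|\le1$ for all $n'$. For each fixed $n$, the $n$-th term differs by $o(1)$ in mean from the $n$-th term of the exponential series for $(T_xa^m)_j$, uniformly on $B_{2R}$. The majorant at $|x|=4R$ stays bounded as $m\to\infty$, so the terms with $n\ge n_0$ contribute $O_{R,j}(2^{-n_0})$ on $B_{2R}$. The same holds for the exponential series.
\end{proof}

For a measurable $U\subset X$ of positive volume, let $\P_U$ be $\P$ conditioned on the event $gi\in U$. The laws of $a^m$ under $\P_U$ form a tight family.

\begin{prop}\label{limit}
Every weak limit point, as $m\to\infty$, of the laws of $a^m$ under $\P_U$ is admissible.
\end{prop}
\begin{proof}
Pass to a subsequence along which the laws under $\P$ and $\P_U$ converge, to $Q$ and $Q_U$ say. Fix $y\in\R^2$. By Lemma \ref{approx} and dominated convergence in $j$,
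$$
\E\bigl\|a^m(g\exp A_{y^+/(2m)})-T_ya^m(g)\bigr\|\to0.
$$
Right translation by $\exp A_{y^+/(2m)}$ preserves $\P$. It moves $\P_U$ by $o(1)$ in total variation, since translation is continuous in $L^1$. Hence $Q$ and $Q_U$ are invariant under $T_y$.

The inequality in \eqref{adm} holds for $Q$ by Proposition \ref{four} and Fatou's lemma. The equality follows from the orthonormality of the $\varphi_n$ and the boundedness of their fourth moments. So $Q$ is admissible. Finally $Q_U\le Q\Vol(X)/\Vol(U)$, so $Q_U=\chi Q$ with $\chi$ bounded, and $\chi$ is invariant because both measures are. Lemma \ref{cond} completes the proof.
\end{proof}

A bounded subset of $\H$ is, up to a null set, a finite disjoint union of sets that inject into $X$. It is therefore enough to prove Theorems \ref{holes} and \ref{moments} for $U\subset X$ of positive volume.

\begin{proof}[Proof of Theorem \ref{holes}]
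By Theorem \ref{rare}, choose $R=R(\ee)$ with $Q(\cH_R)\le\ee$ for all admissible $Q$. As $x$ runs over $D_R$, the point $g\exp(A_{x^+/(2m)})i$ runs over the closed disc of radius $R/m$ about $gi$. So $d(gi,\cN_m(f))>R/m$ exactly when $\psi_{m,0}(g;\cdot)$ has no zero in $D_R$.

Take a subsequence along which the $\P_U$-probability of this event tends to its upper limit and the laws of $a^m$ tend to some $Q_U$. By Lemma \ref{approx}, the random element $\psi_{m,0}(g;\cdot)$ of $C(B_{2R})$ converges in law to $\psi_a$, with $a$ distributed according to $Q_U$. Apply the portmanteau theorem to the closure of the set of holomorphic functions with no zero in $D_R$. The upper limit is at most $Q_U(\cH_R)$, and this is at most $\ee$ by Proposition \ref{limit}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{count}]
Let $R=R(1/4)$ and choose a compact $K\subset U$ with $\Vol(K)\ge\frac12\Vol(U)$. For large $m$, at least half of $K$ lies within $R/m$ of $\cN_m(f)$, and the zeros involved belong to $U$. Take a maximal subset of $\cN_m(f)\cap U$ with mutual distances $\ge1/m$. The discs of radius $(R+1)/m$ about its points cover this half of $K$, and each has volume at most $4(R+1)^2/m^2$ for large $m$. We may thus take $c=1/(16(R+1)^2)$. Since $U$ contains only finitely many elliptic points, it meets $A_f$.
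\end{proof}

\begin{proof}[Proof of Theorem \ref{moments}]
Use a subsequence and the notation in the proof of Proposition \ref{limit}. Proposition \ref{four} and \eqref{wick} give $\E\rho_m^2\to2=\E_Q|a_0|^4$. Together with convergence in law, this implies that the $\rho_m^2$ are uniformly integrable. So the means of $\rho_m$ and $\rho_m^2$ over $U$ tend to $\E_{Q_U}|a_0|^2=1$ and $\E_{Q_U}|a_0|^4=2$. These limits do not depend on the subsequence.
\end{proof}

\section{The modular group}\label{modular}

We use the Ax--Schanuel theorem of Pila and Tsimerman \cite[Theorem 1.3]{PT} in the following form. Let $z_1,\dots,z_n$ be non-constant holomorphic functions from a disc to $\H$, such that no two of the functions $j(z_i)$ are related by a modular polynomial. Then the field generated over $\C$ by all the $z_i$, $j(z_i)$, $j'(z_i)$, $j''(z_i)$ has transcendence degree at least $3n+1$. Note that $j$, $j'$, $j''$ lie in $\C(E_2,E_4,E_6)$.

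\begin{proof}[Proof of Theorem \ref{finite}]
The case $m=0$ is classical, so let $m\ge1$. Put $E_2^*=E_2-3/(\pi y)$. By \cite[\S\S3, 4]{OR}, $c_z(f,m)$ is a non-zero multiple of
$$
\partial^mf(z)=\Phi(E_2^*(z),E_4(z),E_6(z)),
$$
where the polynomial $\Phi$ has degree $m$ in its first variable and leading coefficient $12^{-m}(k)_mf$. If $f$ vanishes to order $n_0$ at the cusp, then $\partial^mf/f\to n_0^m$ uniformly as $y\to\infty$. So the zeros in the standard fundamental domain lie in a compact set.

Suppose there are infinitely many. The real analytic set $\cN_m(f)$ then has a non-isolated point, and so contains a regular analytic arc. Near a point of the arc there is a non-constant holomorphic function $z_2(z)$, with values in $\H$, which equals $-\bar z$ on the arc. Put $z_1=z$ and $\eta=6i/(\pi(z_1+z_2))$, so that $\eta=3/(\pi y)$ on the arc. The equation $\partial^mf=0$ and its complex conjugate give, on the arc and hence near it,
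$$
\Phi\bigl(E_2(z_1)-\eta,E_4(z_1),E_6(z_1)\bigr)=0,\qquad\overline\Phi\bigl(E_2(z_2)-\eta,E_4(z_2),E_6(z_2)\bigr)=0.
$$
Thus $E_2(z_1)$ and $E_2(z_2)$ are algebraic over the field generated by the six functions $z_i$, $E_4(z_i)$, $E_6(z_i)$.

By the case $n=2$ of the Ax--Schanuel theorem, $j(z_1)$ and $j(z_2)$ satisfy a modular equation. Hence $z_2=\gamma z_1$ identically for some $\gamma\in\operatorname{GL}^+(2,\Q)$, and $\eta$ is a rational function of $z$. The first equation now makes $E_2$ algebraic over $\C(z,E_4,E_6)$, contradicting the case $n=1$.

So $\cN_m(f)$ is finite modulo $\G$ and $A_f$ is countable. It is dense by Theorem \ref{count}.
\end{proof}

\end{document}
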